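\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ter}{Ter}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
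\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Abar}{\overline{\mathcal A}_g}
\newcommand{\MZ}{\overline{\mathcal M}_{g,n}(\mathcal Z)}

\begin{document}

\begin{abstract}
Han, Kass and Satriano showed that, on each of Smyth's compactifications of $\mathcal M_{g,n}$, the Torelli map to Alexeev's moduli of pairs extends over the quasi-separating axis-like curves. They asked for the largest open substack over which it extends.

We prove that their locus, with the marked points left unrestricted, is the answer if and only if every singularity occurring in the compactification has genus at most $2$ or $\delta$-invariant at most $15$. This always holds when $n=0$. On every other compactification the map extends further, over curves that are not seminormal. We also classify the compactifications on which the map is defined everywhere, and we determine its domain on the normalization of an arbitrary compactification in terms of local monodromy.
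\end{abstract}

\title[The domain of the Torelli map]{The domain of the Torelli map on alternative compactifications of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Torelli map $t_{g,n}\colon\cM_{g,n}\to\cA_g$ sends a smooth pointed curve to its polarized Jacobian. To extend it over a singular curve, one needs a limit Jacobian that does not depend on how the curve is smoothed. Mumford and Namikawa found such limits for stable curves, in the second Voronoi compactification (see \cite{Nam80}). Alexeev \cite{Ale02,Ale04} made this modular. He attached to every family of nodal curves a morphism $\bar t$ to $\Abar$, the main component of the stack of principally polarized stable semi-abelic pairs.

Worse singularities appear in Smyth's compactifications $\MZ$ \cite{Smy13}. These are open in the stack $\cV_{g,n}$ of smoothable pointed curves, and are indexed by \emph{extremal assignments} $\cZ$, which select in each stable curve $C$ a subcurve $\cZ(C)$ to be contracted. Alexeev and Brunyate \cite{AB12} observed that the Torelli map does not extend over cuspidal curves. Han, Kass and Satriano \cite{HKS} found non-nodal curves over which it does extend.

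For a point $p$ of a curve with $m(p)$ branches and $\delta$-invariant $\delta(p)$, the \emph{genus} of $p$ is $h(p)=\delta(p)-m(p)+1$. The singular points of genus zero are the seminormal ones. They are isomorphic to the union of the coordinate axes in $m(p)$-space, and are called \emph{axis points}.

\begin{definition}[cf.\ \cite{HKS}]
An axis point $p\in C$ is \emph{quasi-separating} if at most one connected component of the normalization of $C$ at $p$ contains more than one preimage of $p$, and no component contains more than three. A pointed curve is \emph{quasi-separating} if all its singular points are quasi-separating axis points.
\end{definition}

In \cite{HKS} the marked points are also required to be smooth and distinct. Under that condition, \cite[Theorem 1.7]{HKS} extends the Torelli map over the quasi-separating curves of every $\MZ$. The same paper gives a curve with four branches at an axis point over which the map does not extend \cite[Example 6.9]{HKS}, and poses the following problem.

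\begin{question}[{\cite[Question 1.5]{HKS}}]\label{q}
Determine the largest open substack of $\MZ$ on which the Torelli map extends to a morphism to $\Abar$.
\end{question}

The natural guess is the quasi-separating locus. Our first main theorem says exactly when this guess is correct.

\begin{theorem}\label{thm:main}
For every extremal assignment $\cZ$, the quasi-separating curves form a normal open substack of $\MZ$ over which the Torelli map extends. The following are equivalent.
\begin{enumerate}
\item This is the largest open substack over which the Torelli map extends.
\item Every singular point $p$ of every curve in $\MZ$ has $h(p)\le2$ or $\delta(p)\le15$.
\item There is no stable curve $C$ for which $\cZ(C)$ is a smooth curve of genus $3$ meeting the rest of $C$ in $14$ points.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gn}
The answer to Question \ref{q} is the quasi-separating locus for every $\cZ$ if and only if
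\[
n=0,\quad\text{or}\quad g\le2,\quad\text{or}\quad g+n\le16,\quad\text{or}\quad 3g+n\le36 .
\]
\end{corollary}

In particular, the question is settled for all of Smyth's compactifications of $\cM_g$. Next, \cite[Theorem 1.2]{HKS} gives one alternative compactification on which the Torelli map is defined everywhere. We find all of them.

\begin{theorem}\label{thm:everywhere}
The Torelli map extends to all of $\MZ$ if and only if the following holds for every stable curve $C$ and every connected component $Z$ of $\cZ(C)$. The curve $Z$ has arithmetic genus zero, at most one connected component of $\overline{C\smallsetminus Z}$ meets $Z$ more than once, and none meets it more than three times.
\end{theorem}

These results follow from a statement about individual curves, which involves one more class of singularities.

\begin{definition}\label{def:gale}
Let $Y$ be a smooth non-hyperelliptic curve of genus $h\ge3$, and let $D$ be a reduced divisor of degree $m$ with $H^0(Y,4K_Y-D)=0$. Then $|D|$ embeds $Y$ in $\PP^{m-h}$ with $D$ as a hyperplane section. The singularity at the vertex of the affine cone over these $m$ points is called a \emph{Gale cone}.
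\end{definition}

A Gale cone has $m$ branches and genus $h$. The condition on $D$ holds for $m\ge7(h-1)$ general points. Thus $14$ general points on a plane quartic give a Gale cone with $h=3$ and $\delta=16$.

\begin{theorem}\label{thm:point}
Let $C$ be a smoothable pointed curve, with arbitrary marked points.
\begin{enumerate}
\item If the Torelli map is regular at $[C]\in\cV_{g,n}$, then each singular point $p$ of $C$ either is a quasi-separating axis point or satisfies $h(p)\ge3$ and $\delta(p)\ge16$.
\item If each singular point of $C$ is a quasi-separating axis point or a Gale cone, then $\cV_{g,n}$ is normal at $[C]$ and the Torelli map is regular there.
\end{enumerate}
\end{theorem}

Both numerical bounds in (i) are therefore sharp. Part (ii) may be unexpected, because the generalized Jacobian of a curve with a Gale cone has a nontrivial unipotent part.

Our last main theorem has no restriction on the singularities. Consider a family of curves over a normal variety $S$, smooth over a dense open set $S^\circ$. Let $U$ be a small analytic neighbourhood of $s\in S$, put $U^\circ=U\cap S^\circ$, and let $H$ be the first integral homology of a fibre over $U^\circ$. Let $\Pi\subset\mathrm{Sp}(H)$ be the monodromy group over $U^\circ$. For a divisorial component $D$ of $U\smallsetminus U^\circ$, take the stable reduction along a disc transverse to $D$ at a general point. Let $\Sigma_D$ be the set of nonzero classes in $H$ of its vanishing cycles, up to sign. A set of vectors in a lattice is \emph{unimodular} if every linearly independent subset generates a saturated sublattice.

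\begin{theorem}[Monodromy Criterion]\label{thm:mono}
The Torelli map $S^\circ\to\cA_g$ extends to a morphism to $\Abar$ near $s$ if and only if
\begin{enumerate}[label=(\alph*)]
\item $(\gamma-1)(\gamma'-1)=0$ for all $\gamma,\gamma'\in\Pi$, and
\item the set $\Sigma=\bigcup_D\Sigma_D$ is unimodular.
\end{enumerate}
\end{theorem}

Condition (a) makes $\Sigma$ independent of the paths used to transport the classes.

\begin{remark}
Theorem \ref{thm:mono} answers Question \ref{q} on the normalization of every $\MZ$, and at all normal points of $\MZ$ itself. Two things remain open for the compactifications that fail Theorem \ref{thm:main}(ii). We do not have a list of the singularities that occur in the domain. At a non-normal point, we know only that (a) and (b) on the normalization are necessary.
\end{remark}

\subsection*{Main techniques: divisors of non-nodal curves}

Comparing two Hodge bundles shows that the Torelli map can be regular at a non-seminormal curve only if a divisor of non-nodal curves passes through it. So we must find where such divisors first appear. We exclude them in the range of Theorem \ref{thm:main}(ii) by bounding the dimension of Ishii's \emph{territories}, the spaces of subalgebras with given $\delta$-invariant \cite{Ish80,BGS23}. Their dimensions have been used to produce non-smoothable curves; see \cite{Boz26}. For planar curves, Arinkin \cite{Ari11} bounds the codimension of such strata by a tangent space argument. Our argument also uses tangent spaces, and one step adapts the commutator count for affine Springer fibres in \cite{GKM06}.

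Cones over finite sets of points, and their smoothings, were studied by Pinkham \cite{Pin74}, Greuel \cite{Gre82} and Stevens \cite{Ste89,Ste25}. The link between smoothings and canonical curves through the Gale transform is due to Stevens. Section \ref{sec:cones} is close to that work. We give a direct proof of the precise statement that we need.

Over a smooth base with normal crossing boundary, monodromy criteria for extension to toroidal compactifications are classical \cite{AMRT,Nam80,AB12,CMGHL}. Theorem \ref{thm:mono} allows any normal base and any boundary, and it produces a morphism to the stack. The lift to the stack uses the normalization of a torsor, as in the proof of \cite[Theorem 1.9]{HKS}.

\subsection*{Outline}
Section \ref{sec:prelim} collects background. Section \ref{sec:ext} proves Theorem \ref{thm:mono} and the statement about divisors. Section \ref{sec:small} bounds the dimension of territories, and Section \ref{sec:cones} describes the smoothings of Gale cones. Section \ref{sec:final} proves the remaining results of the introduction.

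\subsection*{Conventions}
We work over $\CC$. Apart from Theorem \ref{thm:mono}, the results above are algebraic and pass to any algebraically closed field of characteristic zero by the Lefschetz principle. Curves are connected, reduced and proper, varieties may be reducible, and $g\ge1$. When we discuss $\MZ$ we assume $2g-2+n>0$. As in \cite{Smy13}, marked points may coincide and may be singular points. The stack $\cV_{g,n}$ has its reduced structure, and $\cV_g=\cV_{g,0}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smoothable curves}\label{ss:smoothable}

Consider a family of curves over a variety $S$, smooth over a dense open set $S^\circ$. The Torelli map is \emph{regular at} $s\in S$ if $S^\circ\to\cA_g$ extends to a morphism to $\Abar$ on an \'etale neighbourhood of $s$. It is regular at a point of $\cV_{g,n}$ if it is regular on a smooth chart at that point. It is then regular on every family through that point, since every family is \'etale locally pulled back from the chart. Regularity is an open condition. On a normal base, extensions are unique up to unique isomorphism \cite[Proposition A.1]{FMN10}, so local extensions glue.

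The stack $\cV_{g,n}$ is the $n$-th fibre power of the universal curve over $\cV_g$. It is flat over $\cV_g$, with reduced Cohen--Macaulay fibres and smooth generic fibre. By Serre's criterion it is normal over the normal points of $\cV_g$. The map $\cV_{g,n}\to\cV_g$ is smooth where the marked points are smooth points of the curve. Since regularity is open, \emph{regularity at a pointed curve is equivalent to regularity at the underlying curve}.

For a curve singularity $p$, let $S_p$ be the reduced union of the smoothing components of its versal deformation. There are no local-to-global obstructions for curves. Hence a chart of $\cV_g$ at $C$ is analytically
\begin{equation}\label{eq:product}
\textstyle\prod_{p\in\operatorname{Sing}C}S_p\times(\text{a smooth germ}),
\end{equation}
and near $p$ the family is pulled back from $S_p$. When $p$ is deformed, the $\delta$-invariants of the nearby singular points add up to at most $\delta(p)$, and their genera add up to at most $h(p)$. This is the inequality $\mu_0-\mu_t\ge\delta_0-\delta_t\ge0$ of \cite{BG80}, together with $h=\mu-\delta$.

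\subsection{Vanishing classes}

Let $X$ be a nodal curve with dual graph $\Gamma$, and let $H$ be the first homology of a nearby smooth curve. The vanishing cycles span a saturated isotropic sublattice $H^1(\Gamma,\ZZ)\subset H$, and the class of a node $e$ is the functional $e^*$ on $H_1(\Gamma,\ZZ)$. Let $\Sigma(X)$ be the set of nonzero classes $e^*$, up to sign. Write $v^2=v\otimes v$. By the Picard--Lefschetz formula, the logarithm of the monodromy of a one-parameter smoothing, viewed as a symmetric tensor, is $\sum_e\ell_e(e^*)^2$ with all $\ell_e>0$.

\begin{lemma}\label{l:van}
\begin{enumerate}
\item The set $\Sigma(X)$ is unimodular. For any unimodular set $\Sigma$ of nonzero vectors, $\sigma(\Sigma)=\sum_{v\in\Sigma}\mathbb R_{\ge0}v^2$ is a cone of the second Voronoi fan.
\item The tensors $v^2$, for $v\in\Sigma(X)$, are part of a basis of the lattice of integral symmetric tensors.
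\item The number $\#\Sigma(X)$ depends only on $\bar t(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is in \cite[\S\S2--3]{AB12}.

For (ii), contract all bridges, and then repeatedly contract one edge of a two-edge cut. This changes neither $H_1(\Gamma)$ nor $\Sigma(X)$, so we may assume that $\Gamma$ has no cut of size at most two. By Menger's theorem, each edge $e$ then lies on two cycles $c_1,c_2$ with no other common edge; for a loop, take $c_1=c_2=e$. The integral linear form $v\otimes w\mapsto v(c_1)w(c_2)$ is $\pm1$ on $(e^*)^2$ and vanishes on the squares of the other edges.

For (iii), two non-separating nodes have the same class up to sign exactly when they lie on the same cycles. So $\#\Sigma(X)$ is the number of C1-sets, in the sense of \cite{CV11}, of the normalization of $X$ at its separating nodes. Stabilization does not change this number. By \cite[Theorem 2.1.7]{CV11}, curves with the same image under $\bar t$ have a bijection between these C1-sets. For $g=1$ the number is just the toric rank.
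\end{proof}

\subsection{Unions of lines}\label{ss:lines}

Let $V\subset\CC^m$ have codimension $h$. Glue $m$ projective lines with coordinates $x_i$ at their origins, so that the affine part of the resulting curve $X_V$ has coordinate ring
\[
\CC\oplus\{(v_ix_i)_i:v\in V\}\oplus\textstyle\prod_i x_i^2\,\CC[x_i].
\]
Both $X_V$ and its singular point have genus $h$. Rosenlicht's description of the dualizing sheaf gives
\[
H^0(X_V,\omega)=\{(w_i\,dx_i/x_i^2)_i:w\in V^\perp\}.
\]
Suppose that no coordinate vanishes identically on $V^\perp$. Then the canonical map contracts the $i$-th punctured line to the point of $\PP^{h-1}$ given by the $i$-th coordinate on $V^\perp$. We call these $m$ points the \emph{Gale points} of $V$.

\section{Extension theorems over a normal base}\label{sec:ext}

Throughout this section, $\pi\colon\cC\to S$ is a family of curves over a normal variety, and $s,U,U^\circ,H,\Pi$ are as in Theorem \ref{thm:mono}. We take $U$ contractible, and so small that shrinking it does not change $\Pi$ and every component of $U\smallsetminus U^\circ$ contains $s$. By normality $U^\circ$ is connected. Let $\overline A_g$ be the coarse space of $\Abar$.

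\begin{lemma}\label{l:lift}
Suppose that $U^\circ\to\overline A_g$ extends continuously to $U$. \'Etale locally near the image of $s$, write $\Abar=[W/G]$ with $G$ finite. Then the Torelli map is regular at $s$ if and only if the induced $G$-torsor on $U^\circ$ is trivial. In particular, regularity at $s$ can be tested in the analytic category.
\end{lemma}

\begin{proof}
The closure of the graph in $S\times\overline A_g$ has a single point over $s$, so the coarse map is regular by Zariski's Main Theorem. After \'etale localization we have $S\to W/G$. Let $Q$ be the normalization of $S$ in the torsor. As $W\to W/G$ is finite, the equivariant map from the torsor to $W$ extends to $Q$. If the torsor is trivial on $U^\circ$, then $Q$ is a trivial cover over $U$. So $Q$ is a $G$-torsor near $s$, and it gives the extension. Conversely, an extension gives a torsor on the contractible space $U$.
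\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By a \emph{disc} we mean a holomorphic map $\Delta\to U$ that sends $\Delta\smallsetminus0$ into $U^\circ$. After a finite base change, a disc has a nodal limit, whose set of vanishing classes we denote by $\Sigma_\Delta$.

Whenever (a) holds, let $L\subset H$ be the saturation of $\sum_{\gamma\in\Pi}(\gamma-1)H$. It is isotropic, and $\Pi$ acts trivially on $L^\perp\supset L$. The map $\gamma\mapsto\gamma-1$ identifies $\Pi$ with a group of symmetric tensors in $L\otimes L$. The monodromy $Q_\Delta$ of a disc is a positive combination of all the $v^2$ with $v\in\Sigma_\Delta$. Hence $\Sigma_\Delta\subset L$, so that $\Sigma_\Delta$ does not depend on a choice of path. By Lemma \ref{l:van}(i), $Q_\Delta$ determines $\Sigma_\Delta$. We write $Q_D$ for the monodromy around $D$.

\smallskip
\emph{Necessity of (a).} Suppose that the map extends, and let $J\to U$ be the pullback of the universal semiabelian scheme. The kernel of $\exp\colon\Lie J\to J$ is \'etale over $U$. So each element of $H_1(J_s,\ZZ)$ extends to a section near $s$, and gives a $\Pi$-invariant element of $H$. Over a disc $\Delta$ centred at $s$, after base change, $J$ is the Jacobian of a nodal model. The invariant elements just found therefore form $\Sigma_\Delta^\perp$. It follows that $(\gamma-1)H\subset\Sigma_\Delta^{\perp\perp}\subset\Sigma_\Delta^\perp$ for all $\gamma\in\Pi$, which gives (a).

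\smallskip
\emph{Necessity of (b).} Choose an alteration $\widetilde S\to S$, with $\widetilde S$ normal, over which the generic fibre extends to a family of nodal curves. Let $\widetilde U$ be a connected component of the preimage of $U$. For small $U$, the Stein factorization shows that $\widetilde U\to U$ is proper and surjective, and that its fibre $E$ over $s$ is connected.

For $z\in\widetilde U$, let $\Sigma_z\subset L$ be the set of vanishing classes of the nodal fibre at $z$. We have $\Sigma_{z'}\subset\Sigma_z$ for $z'$ near $z$. All fibres over $E$ have the same image under $\bar t$, so $\#\Sigma_z$ is constant on $E$ by Lemma \ref{l:van}(iii). Hence $\Sigma_z$ is itself constant on $E$, say equal to $\Sigma_E$. After shrinking $U$, every $\Sigma_z$ is contained in $\Sigma_E$. Every disc lifts to $\widetilde U$ after base change, so $\Sigma\subset\Sigma_E$. Thus $\Sigma$ is unimodular.

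\smallskip
\emph{Sufficiency: periods.} Assume (a) and (b). Choose a symplectic basis $\alpha_i,\beta_i$ of $H$ such that $L$ is spanned by the last $r$ of the $\alpha_i$. Then $\Pi$ acts on the period matrix $\tau$ by adding integral symmetric matrices supported in the lower right $r\times r$ block. For each integral linear form $\chi$ on symmetric matrices, $q^\chi=\exp(2\pi i\chi(\tau))$ is a single-valued unit on $U^\circ$. Its winding number along a disc is $\chi(Q_\Delta)$.

If $\chi(\tau)=a^T\tau a$ with $a\in\ZZ^g$, then $|q^\chi|\le1$, so $q^\chi$ is holomorphic on $U$ by normality. For any $\chi$, the form $2\chi$ is an integral combination of such forms. So $q^{2\chi}$ is meromorphic on $U$, with divisor $\sum_D2\chi(Q_D)D$. Using normality again, we obtain two facts.
\begin{itemize}
\item If all $\chi(Q_D)\ge0$, then $q^\chi$ is holomorphic on $U$. It vanishes at $s$ exactly when some $\chi(Q_D)$ is positive.
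\item If all $\chi(Q_D)=0$, then $q^\chi$ is a unit on $U$. Hence $\chi(\tau)$ is single-valued and holomorphic on $U$, and $\chi(\Pi)=0$.
\end{itemize}
By the second fact, $\Pi$ lies in the span of the $Q_D$. So $\Sigma$ spans $L\otimes\mathbb Q$.

Fix a disc $\Delta$ centred at $s$, with stable limit $X$; if $g=1$, add a marked point. Put $\sigma=\sigma(\Sigma)$. If $\chi\ge0$ on $\sigma$, then $\chi(Q_\Delta)$ is the order of $q^\chi$ along $\Delta$. This order is nonnegative, and it is zero only if $\chi$ vanishes on $\sigma$. So $Q_\Delta$ lies in the relative interior of $\sigma$. It also lies in the relative interior of $\sigma(\Sigma_\Delta)$. Both cones belong to the Voronoi fan, so they are equal. Their rays are the rank one tensors that generate them, and therefore $\Sigma=\Sigma(X)$.

\smallskip
\emph{Sufficiency: the coarse map.} Write $\Sigma=\{v_1,\dots,v_d\}$. By Lemma \ref{l:van}(ii), we can complete $v_1^2,\dots,v_d^2$ to a basis of the integral symmetric $g\times g$ matrices. Let $(\chi_j)$ be the dual basis, and set
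\[
z_j=q^{\chi_j}\quad(j\le d),\qquad z_j=\chi_j(\tau)\quad(j>d).
\]
These functions define a holomorphic map $z\colon U\to\CC^{g(g+1)/2}$, and $z_1,\dots,z_d$ vanish at $s$. The upper left block of $\tau$, of size $g-r$, is holomorphic on $U$. Its imaginary part is positive definite at $s$, by the open mapping theorem. Moreover, $\sum v_j^2$ is positive definite on the lower right block.

Let $P$ be a small polydisc about $z(s)$, and let $P^\circ=\{z_1\cdots z_d\ne0\}\subset P$. The preceding paragraph shows that $P^\circ$ is an open subset of the quotient of Siegel space by $\bigoplus\ZZ v_j^2$. Since $\sigma$ is a Voronoi cone, $P$ is one of the toroidal charts of the second Voronoi compactification \cite{AMRT,Nam80}. That compactification is the normalization of $\overline A_g$ \cite{Ale02}. So $P^\circ\to\overline A_g$ extends to $P$, and the coarse map extends to $U$.

\smallskip
\emph{Sufficiency: the stack.} By Lemma \ref{l:lift}, it remains to show that the $G$-torsor on $P^\circ$ is trivial. Let $U'$ be the Kuranishi space of $X$, and transport the symplectic basis to it along $\Delta$. The monodromies around the boundary divisors of $U'$ are $0$ or $v_j^2$, and every $v_j^2$ occurs. The same formulas therefore define a holomorphic map $z'$ on $U'$. It sends the origin to $z(s)$, because $z$ and $z'$ agree along the disc. After shrinking $U'$, we obtain $U'^\circ\to P^\circ$, and this map is surjective on fundamental groups. The torsor is trivial on $U'^\circ$, because $\bar t$ is a morphism on $U'$. Hence it is trivial on $P^\circ$.
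\end{proof}

\begin{proposition}\label{p:purity}
Suppose that the non-nodal fibres of $\pi$ lie over a closed subset of codimension at least $2$. If the Torelli map is regular at $s$, then the fibre $C$ over $s$ is seminormal.
\end{proposition}

\begin{proof}
After \'etale localization, we have a semiabelian scheme $J$ over $S$. By uniqueness of extensions, $J=\operatorname{Pic}^0_{\cC/S}$ over the nodal locus. The resulting isomorphism
\[
\det R^1\pi_*\OO_\cC\longrightarrow\det\Lie J
\]
extends to an isomorphism over $S$, because $S$ is normal.

Choose a map $T\to S$ from the spectrum of a DVR, with closed point mapping to $s$ and generic point mapping into $S^\circ$. After extending $T$, there is a nodal model $\cX\to\cC_T$, with special fibre $X$. The pullback
\[
H^1(\cC_T,\OO)\longrightarrow H^1(\cX,\OO)=\Lie J_T
\]
is a map of free modules of rank $g$. Its determinant agrees generically, hence everywhere, with the isomorphism above. So $H^1(C,\OO)\to H^1(X,\OO)$ is injective. But $X\to C$ factors through the seminormalization $C^{\mathrm{sn}}$, and the kernel of $H^1(C,\OO)\to H^1(C^{\mathrm{sn}},\OO)$ is $H^0(\OO_{C^{\mathrm{sn}}}/\OO_C)$. Hence $C=C^{\mathrm{sn}}$.
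\end{proof}

\section{Moduli of singularities with small invariants}\label{sec:small}

In this section we show that there are no divisors of non-nodal curves in the range of Theorem \ref{thm:main}(ii).

\subsection{Subalgebras with a given blow-up}

Let $B=\prod_{i=1}^m\CC[[t_i]]$. Let $\Ter(m,\delta)$ be the set of local subalgebras $R\subset B$ of codimension $\delta\ge1$. Given such an $R$ with maximal ideal $\fm$, put $I=\fm B$ and $e=\dim B/I$. Then $\max(m,2)\le e\le\delta+1$. Since $\fm^\delta$ kills $B/R$, we have $I^\delta\subset R$. So $\Ter(m,\delta)$ is a constructible subset of a Grassmannian.

Choose $x\in\fm$ with $xB=I$. The blow-up $B'=R[\fm/x]$ does not depend on $x$, and $\fm B'=xB'$. Put
\[
\delta'=\dim B/B',\qquad d=\dim B'/R=\delta-\delta',\qquad\Lambda=\CC[[x]].
\]
The $\Lambda$-module $B'$ is free of rank $e$, and $\Lambda\subset R\subset\Lambda+xB'$. So $B'$ has a basis $u_0=1,u_1,\dots,u_{e-1}$ such that
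\[
R=\textstyle\bigoplus_i x^{a_i}\Lambda u_i,\qquad a_0=0,\qquad a_i\ge1\ \text{ for } i\ge1 .
\]
Let $K=\max a_i$, and for $1\le k\le K$ let $\nu_k=\#\{i:a_i=k\}$. The sequence $\nu$ does not depend on $x$, because $x^kB'=\fm^kB'$. We have $d=\sum k\nu_k$ and $e-1=\sum\nu_k$. Hence the genus of $R$ is
\begin{equation}\label{eq:genus}
h=\delta'+(e-m)+\textstyle\sum_k(k-1)\nu_k .
\end{equation}

Let $A=B'/xB'$, and let $F_k\subset A$ be the image of $\{b\in B':x^kb\in R\}$. It is spanned by the $u_i$ with $a_i\le k$. We have $F_jF_k\subset F_{j+k}$, and $F_1$ generates the algebra $A$. For $l<K$ it follows that $F_1F_l\not\subset F_l$, since otherwise $F_l$ would be an ideal containing $1$. Thus \emph{all of $\nu_1,\dots,\nu_K$ are positive}. Moreover, for $1\le l<K$ the product
\begin{equation}\label{eq:mult}
F_1/F_0\times F_l/F_{l-1}\longrightarrow F_{l+1}/F_l
\end{equation}
is nonzero.

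\begin{lemma}\label{l:tangent}
Fix $B'$, $x$ and $\nu$. The algebras $R\ni x$ with these data form a set of dimension at most
\[
T_1(\nu)=\sum_{j<k}(k-j)\nu_j\nu_k-\max(K-2,0)\,\nu_1 .
\]
If $B'=B$, the dimension is also at most $T_2(\nu)=\sum_{j<k}\nu_j\nu_k$.
\end{lemma}

\begin{proof}
Let $E=\End_\Lambda(B')$. The $\Lambda$-lattices between $\Lambda$ and $B'$ with the given invariants $a_i$ form an orbit of the group of $\Lambda$-automorphisms of $B'$ fixing $1$. Its tangent space at $R$ consists of the maps $\theta\colon R\to B'/R$ induced by those $\phi\in E$ with $\phi(1)=0$. This space has dimension $\sum_{j<k}(k-j)\nu_j\nu_k$. A vector $\theta$ that is tangent to the locus of subalgebras is a derivation. So it suffices to bound the subspace of derivations.

\smallskip
\emph{The first bound.} Let $N_k$ be the $\CC$-span of the $u_i$ with $a_i=k$. For $2\le l\le K-1$, use \eqref{eq:mult} to choose $y_l\in N_1$ and $v_l\in N_l$ whose product in $A$ is not in $F_l$. Given linear forms $c_2,\dots,c_{K-1}$ on $N_1$, define $\phi(u)=\sum_lc_l(u)v_l$ for $u\in N_1$, and let $\phi$ vanish on the other basis vectors. We claim that $\theta$ is not a derivation unless all $c_l$ are zero. This gives a subspace of dimension $\max(K-2,0)\nu_1$ that meets the derivations trivially, and so proves the bound.

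Suppose that $\theta$ is a derivation, and let $l$ be the largest index with $c_l\ne0$. For $u,u'\in N_1$, the Leibniz rule for $xu$ and $xu'$ says that
\[
x^2\bigl(\phi(uu')-u\phi(u')-u'\phi(u)\bigr)\in R .
\]
So the bracket lies in $F_2\subset F_l$ modulo $x$. The term $\phi(uu')$ and the terms involving $c_{l'}$ with $l'<l$ also lie in $F_l$. Hence $c_l(u')uv_l+c_l(u)u'v_l\in F_l$. Taking $u=u'=y_l$ gives $c_l(y_l)=0$. Taking $u'=y_l$ then gives $c_l(u)=0$ for all $u$, a contradiction.

\smallskip
\emph{The second bound.} Now $A=\prod_i\CC[t_i]/(t_i^{e_i})$ for some $e_i\ge1$. Since $F_1$ separates the points and tangent vectors of $\Spec A$, so does a general element of $F_1$. Thus there is $y=x\eta\in\fm$ such that $\eta$ generates $A$.

Let $E_R=\{\phi\in E:\phi R\subset R\}$, and let $E_0\subset E_R$ consist of the maps with image in $\Lambda$. We claim that $[\eta,E]+E_0=E$. By Nakayama's lemma, we can check this modulo $x$, using the trace pairing on $\End(A)$. An endomorphism orthogonal to $[\eta,\End(A)]$ commutes with $\eta$, so it is multiplication by some $b\in A$. If it is also orthogonal to every map $a\mapsto\xi(a)\cdot1$ with $\xi\in A^*$, then $\xi(b)=0$ for all $\xi$. So $b=0$, which proves the claim.

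The operator $[y,-]$ on the finite-dimensional space $E/E_R$ therefore has image $(xE+E_R)/E_R$. Its kernel $\mathcal K$ has dimension
\[
\dim E/(xE+E_R)=\#\{(i,l):a_i<a_l\}=(e-1)+T_2(\nu).
\]
The space $\mathcal K$ contains the multiplications by elements of $B$, so evaluation at $1$ maps $\mathcal K$ onto $B/R$. The derivations with $\theta(y)=0$ lie in the kernel of this evaluation. Hence they form a space of dimension at most $(e-1)+T_2(\nu)-\delta$. Finally, $\theta(y)$ lies in $(xB+R)/R$, which has dimension $\delta-(e-1)$. Adding the two numbers gives $T_2(\nu)$.
\end{proof}

\begin{lemma}\label{l:numbers}
Let $\nu_1,\dots,\nu_K$ be positive integers and let $d=\sum k\nu_k$.
\begin{enumerate}
\item Suppose that $K\le2$, and that $d\le15$ or $\nu_2\le2$, where $\nu_2=0$ if $K=1$. Then $T_1=T_2\le2d-3$, except that $T_1=T_2=2d-2$ for $\nu=(1)$ and $\nu=(7,4)$.
\item If $K\ge3$ and $d\le14$, then $T_1\le2d-1$.
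\item If $K\ge3$ and $d\le15$, then $T_2\le2d-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $T_1=T_2=\nu_1\nu_2=2d-8+(\nu_1-4)(\nu_2-2)$. If $\nu_2\le2$, the last product is at most $5$ unless $\nu=(1)$. If $\nu_2\ge3$, then $(\nu_1-4)+2(\nu_2-2)\le7$, so the product is at most $5$ unless $\nu=(7,4)$. In both exceptional cases it equals $6$.

For $K\ge3$, raising $\nu_1$ by one raises $2d$ by $2$, and raises $T_1$ and $T_2$ by at least $2$. So it suffices to check $d=14$ in (ii) and $d=15$ in (iii). For $d=14$, the sequences $\nu$ and the values of $T_1$ are
\[
\begin{array}{lllll}
(9,1,1):19&(7,2,1):23&(5,3,1):23&(3,4,1):19&(1,5,1):11\\
(6,1,2):26&(4,2,2):24&(2,3,2):18&(3,1,3):21&(1,2,3):13\\
(5,1,1,1):24&(3,2,1,1):22&(1,3,1,1):16&(2,1,2,1):18&(1,1,1,2):14.
\end{array}
\]
For $d=15$, the sequences $\nu$ and the values of $T_2$ are
\[
\begin{array}{lllll}
(10,1,1):21&(8,2,1):26&(6,3,1):27&(4,4,1):24&(2,5,1):17\\
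(7,1,2):23&(5,2,2):24&(3,3,2):21&(1,4,2):14&(4,1,3):19\\
(2,2,3):16&(1,1,4):9&(6,1,1,1):21&(4,2,1,1):21&(2,3,1,1):17\\
(3,1,2,1):17&(1,2,2,1):13&(2,1,1,2):13&(1,1,1,1,1):10.&
\end{array}
\]
All values are at most $27$, as required.
\end{proof}

\subsection{The codimension of the non-nodal locus}

\begin{proposition}\label{p:ter}
Suppose that $\delta\le15$ or $\delta-m+1\le2$, and that $(m,\delta)\ne(2,1)$. Then
\[
m+\dim\Ter(m,\delta)\le3\delta-2,
\]
provided that for $(m,\delta)=(12,15)$ we remove the singularities of the curves $X_V$ with $V\subset\CC^{12}$ of dimension $8$.
\end{proposition}

\begin{proof}
We use induction on $\delta$. It suffices to bound a constructible stratum $\mathcal T$ on which the following are constant: the ideal $I$, the sequence $\nu$, the number $e'=\dim B'/(B'\cap I)$, and the branches and $\delta$-invariants of the local factors $B'_1,\dots,B'_c$ of $B'$. Note that $e'\ge c$, and that $e'=e$ if $B'=B$.

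Put $J=I^{\delta+1}$. The pairs $(R,x)$ with $R\in\mathcal T$, $x\in\fm/J$ and $xB=I$ form a set of dimension $\dim\mathcal T+\dim\fm/J$. Send such a pair to $(B',x)$, where $x\in(B'\cap I)/J$. Lemma \ref{l:tangent} bounds the dimension of the fibres by $T_1$, and by $T_2$ if $B'=B$. Since $\dim(B'\cap I)/\fm=d+1-e'$, we obtain
\begin{equation}\label{eq:count}
\dim\mathcal T\le\dim\{B'\}+d+1-e'+T,
\end{equation}
where $\{B'\}$ is the set of blow-ups that occur and $T$ is the applicable bound. If $h\le2$, then \eqref{eq:genus} gives $K\le2$, $\nu_2\le2$ and $\delta'\le2$. So Lemma \ref{l:numbers} applies under either hypothesis.

Suppose that $B'=B$. Then \eqref{eq:count} reads $m+\dim\mathcal T\le\delta+1+T_2-(e-m)$. By Lemma \ref{l:numbers}, this is at most $3\delta-2$ unless $e=m$ and $\nu$ is $(1)$ or $(7,4)$. The first exception is the node. In the second, $m=12$, $\delta=15$ and $R$ contains $\prod t_i^2\CC[[t_i]]$. These are the algebras that we removed.

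Suppose that $B'\ne B$. Then $T_1\le2d-1$, since either $d\le14$ or $h\le2$. Let $B'_j$ have invariants $(m_j,\delta_j)$, and let $f_j$ be the dimension of its territory. We have $\delta_j\le14$ and $\delta_j<\delta$. If $\delta_j=0$, then $m_j+f_j-1=0$. Otherwise $m_j+f_j-1\le3\delta_j-2$; this is clear for a node, and holds by induction in the other cases. At least one $\delta_j$ is positive. Using $e'\ge c$ in \eqref{eq:count}, we find
\[
m+\dim\mathcal T\le\sum_j(m_j+f_j-1)+d+1+T_1\le(3\delta'-2)+3d=3\delta-2.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:codim}
Let $[C]\in\cV_g$, and suppose that every singular point $p$ of $C$ has $h(p)\le2$ or $\delta(p)\le15$. Then the non-nodal locus of $\cV_g$ has codimension at least $2$ near $[C]$.
\end{corollary}

\begin{proof}
We first treat the removed algebras; this is a known case of Stevens' criterion \cite{Ste89}. For general $V\subset\CC^{12}$ of dimension $8$, the Gale points are $12$ general points of $\PP^3$, and lie on no quadric. Suppose that $X_V$ had a smoothing, with Hodge bundle $\EE$ and a section $\sigma_i$ through each punctured line. Then $\Sym^2\EE\to\bigoplus\sigma_i^*\omega^2$ would have rank $10$ at the special point. But generically it factors through $H^0(\omega^2)$, which has dimension $9$. So the smoothable $X_V$ lie in a proper closed subset of the $32$-dimensional Grassmannian, and $12+31=3\cdot15-2$. Hence the bound of Proposition \ref{p:ter} holds for the smoothable algebras without exception.

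By semicontinuity, the curves near $C$ satisfy the same hypothesis as $C$. They fall into finitely many classes, according to the genera of the components of the normalization and the branches and $\delta$-invariants of the singular points. A curve in a given class is determined by its pointed normalization and one subalgebra for each singular point. If the components of the normalization have genera $g_i$, then $\sum(g_i-1)=g-1-\sum_p\delta(p)$. So the stack of these data has dimension at most
\[
3g-3-\sum_p\bigl(3\delta(p)-m(p)-f(p)\bigr),
\]
where $f(p)$ is the dimension of the smoothable part of the territory. This stack maps representably to the stack of curves, so the same bound holds for its image. A node contributes $1$ to the sum, and any other singular point contributes at least $2$. Since $\dim\cV_g=3g-3$, the result follows.
\end{proof}

\section{The smoothings of a Gale cone}\label{sec:cones}

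We recall Pinkham's construction of sweeping out the cone \cite{Pin74}. Let $\cY\to T$ be a family of smooth curves of genus $h$. Let $D=q_1+\dots+q_m$ be a sum of $m\ge2h+1$ disjoint sections, and let $t$ be a function on $T$. Let $P_k$ be the direct image of $\OO(kD)$, let $P=\bigoplus_{k\ge0}P_k$, and let $u\in P_1$ be the section defining $D$. With $\deg z=1$, set
\[
\cX(\cY,D,t)=\Proj P[z]/(u-tz).
\]
The group $H^1(\OO(kD))$ vanishes on the fibres for $k\ge1$, and $u-tz$ is a nonzerodivisor on each fibre of $P[z]$. So this family is flat, and its formation commutes with base change.

Where $t\ne0$, the fibre is the fibre $Y$ of $\cY$. Where $t=0$, it is the curve $X_V$ of \S\ref{ss:lines}, with
\[
V=H^0(Y,\OO(D))/\CC u\subset H^0(\OO_D(D))\cong\CC^m .
\]
Since $P$ is generated in degree one, this is the projective cone over the hyperplane section $D$. By the residue theorem $V^\perp=H^0(Y,\omega_Y)$. So the Gale points are the images of the $q_i$ under the canonical map of $Y$. In particular, Gale cones are smoothable.

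\begin{remark}\label{r:model}
This family has a nodal model over the same base. Its affine part $z\ne0$ is the hypersurface $u=t$ in the relative cone $\Spec P$. Replace the cone by the total space of $\OO_\cY(-D)$. There $u=w\xi$ locally, where $w$ is an equation of $D$ and $\xi$ is a fibre coordinate. So the hypersurface $u=t$ becomes a flat family of nodal curves. This modification changes only the vertices over $t=0$. It replaces each vertex by a copy of $Y$, attached to the $m$ branches at the points $q_i$.
\end{remark}

\begin{proposition}\label{p:cone}
Let $(Y,D)$ be as in Definition \ref{def:gale}, let $X=\cX(Y,D,0)$, and let $(S,s)$ be a chart of $\cV_h$ at $[X]$. On an \'etale neighbourhood of $s$, the family $\cX\to S$ is isomorphic to $\cX(\cY,D,t)$ for some data over $S$ specializing to $(Y,D,0)$. Moreover, $S$ is smooth at $s$.
\end{proposition}

\begin{proof}
Choose, \'etale locally, a section $\sigma_i$ through the point at infinity of the $i$-th line of $X$. The divisor $\Sigma=\sum\sigma_i$ is relatively ample. We work over the spectrum of the local ring at $s$, which we still call $S$, and spread out at the end. This scheme is reduced, and the fibres over its generic points are smooth and non-hyperelliptic. Let $\EE$ be the Hodge bundle of $\cX/S$.

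\smallskip
\emph{Step 1: the curve $\cY$.} Consider the evaluation map
\[
\Sym^4\EE\longrightarrow\textstyle\bigoplus_i\sigma_i^*\omega_{\cX/S}^4 .
\]
At $s$ it evaluates quartic forms at the points of $D$ on the canonical curve $Y$. By Noether's theorem and the vanishing of $H^0(4K_Y-D)$, it has rank $7(h-1)$ there, and its kernel is the space of quartics containing $Y$. At a generic point it factors through $H^0(\omega^4)$, which has dimension $7(h-1)$. So the rank is constant. The kernel $I_4$ is then a direct summand that commutes with base change, and at a generic point it is the space of quartics containing the canonical curve.

Let $\cY\subset\PP(\EE)$ be defined by $I_4$. By Petri's theorem, the ideal of $Y$ is generated in degrees at most $4$. So for $k\ge4$, the degree $k$ part of $\Sym\EE/(I_4)$ has a fibre of dimension $(2k-1)(h-1)$ at $s$. At generic points it has at least this dimension, by Noether's theorem. Hence it is free. Thus $\cY\to S$ is flat with special fibre $Y$, and is therefore smooth. Its generic fibres are the canonical models of those of $\cX$. The line bundles $\OO_\cY(1)$ and $\omega_{\cY/S}$ agree on the generic fibres. Since the relative Picard scheme is separated and $S$ is reduced and local, they are isomorphic. Fix an isomorphism.

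\smallskip
\emph{Step 2: the function $t$.} Let $\Omega\subset\cX$ be the open set where $\cX/S$ is smooth and $\EE$ generates $\omega_{\cX/S}$. It is reduced, and it contains the sections $\sigma_i$ and the generic fibres. The canonical map is a morphism $\kappa\colon\Omega\to\cY$. The sections $q_i=\kappa\circ\sigma_i$ are disjoint, and we put $D=\sum q_i$.

We have $\kappa^*\omega_{\cY/S}\cong\kappa^*\OO(1)=\omega_{\Omega/S}$, so the differential of $\kappa$ is multiplication by a function on $\Omega$. This function is a nonzero constant on each generic fibre. Hence it is the pullback of its restriction $t\in\OO(S)$ to $\sigma_1$, and $t$ is a nonzerodivisor. Since $\kappa$ contracts the lines of $X$, we have $t(s)=0$.

Let $\zeta$ and $w$ be local equations of $\sigma_i$ and $q_i$. Then $d(\kappa^*w)=t\cdot(\text{unit})\,d\zeta$, and $\kappa^*w$ vanishes on $\sigma_i$. Integrating the power series in $\zeta$, we get
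\begin{equation}\label{eq:kappa}
\kappa^*w=t\,\zeta\cdot(\text{unit})\qquad\text{near }\sigma_i(s).
\end{equation}

\smallskip
\emph{Step 3: the isomorphism.} For $f\in P_k$, consider $t^k\kappa^*f$ as a rational section of $\OO_\cX(k\Sigma)$. It is regular on the generic fibres, and by \eqref{eq:kappa} it is regular along $\Sigma$. The closed set where it is not regular misses the ample divisor $\Sigma$, so it meets each fibre in finitely many points. These are closed points of non-generic fibres, and at such a point $\cX$ has depth at least $2$. So the set is empty.

We obtain a graded homomorphism
\[
P[z]/(u-tz)\longrightarrow\textstyle\bigoplus_kH^0(\cX,k\Sigma),\qquad f\mapsto t^k\kappa^*f,\quad z\mapsto1 .
\]
The image of $z$ vanishes exactly on $\Sigma$. By \eqref{eq:kappa}, the image of $f\in P_1$ is nonzero at $\sigma_i(s)$ exactly when $f|_Y$ has a pole at $q_i$. So the homomorphism defines a morphism $\cX\to\cX(\cY,D,t)$. On the special fibre it maps the $i$-th line isomorphically onto the $i$-th line of the cone. A finite birational map between curves of the same arithmetic genus is an isomorphism. Since both families are flat and proper, the morphism is an isomorphism.

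\smallskip
\emph{Step 4: smoothness.} We have shown that $S\to\cV_h$ factors through the smooth stack $\cM_{h,m}\times\mathbb A^1$. Any deformation of $X$ in $\cV_h$ over an Artin ring is induced from $S$, and hence from this stack. It therefore lifts along every small extension. So $\cV_h$ is smooth at $[X]$.
\end{proof}

\section{Extending the Torelli map}\label{sec:final}

We recall from \cite[\S1]{Smy13} that an extremal assignment $\cZ$ selects, in each stable graph, a proper subset of the vertices that is invariant under automorphisms. It obeys the following rule.
\begin{quote}
$(\ast)$ If $\Gamma$ is obtained from $\Gamma'$ by contracting edges, then a vertex of $\Gamma$ is selected if and only if all vertices of $\Gamma'$ over it are selected.
\end{quote}
The points of $\MZ$ are the smoothable curves obtained from a stable curve $C$ as follows. Each connected component $Z$ of $\cZ(C)$ is replaced by a point of genus $p_a(Z)$, with one branch for each point where $Z$ meets the rest of $C$. Any smoothable singularity with these invariants may be used. For $n\ge1$, selecting all unmarked vertices gives an extremal assignment $\cZ^u$ \cite[Example 1.12]{Smy13}.

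\subsection{The domain in the stack of smoothable curves}

By \S\ref{ss:smoothable}, it suffices to prove Theorem \ref{thm:point} for $\cV_g$.

\begin{proof}[Proof of Theorem \ref{thm:point}(ii)]
Suppose first that $C$ is quasi-separating. Choose three distinct smooth marked points on each component. The resulting pointed curve is $\cZ^u$-stable: a stable model is obtained by inserting a line at each axis point with at least three branches. By \cite[Theorem 1.7]{HKS}, the Torelli map is regular at this pointed curve, and hence at $[C]$.

In general, the factors $S_p$ in \eqref{eq:product} are normal. For axis points this is a theorem of Polishchuk and Rains; see \cite[Remark 4.10]{HKS}. For Gale cones it follows from Proposition \ref{p:cone} and \eqref{eq:product} applied to $X$. So a chart $S$ at $[C]$ is normal.

Proposition \ref{p:cone} also shows that, analytically near each Gale cone, the family over $S$ is pulled back from a family $\cX(\cY,D,t)$. Perform the modification of Remark \ref{r:model} at each of these points. We obtain a proper flat analytic family over the germ of $S$, with the same smooth fibres. Its special fibre $C'$ is obtained from $C$ by replacing each Gale cone by a smooth curve attached at nodes. This does not affect whether the other singular points are quasi-separating, so $C'$ is quasi-separating. By the first case, the Torelli map is regular at $[C']$, and so it extends holomorphically over the germ of $S$. Lemma \ref{l:lift} completes the proof.
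\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}(i)]
Fix a singular point $p$. By \eqref{eq:product}, we can smooth all other singular points while keeping the family trivial near $p$. This preserves the distribution of the branches of $p$ among the connected components of the normalization at $p$. Since regularity is open, we may assume that $p$ is the only singular point.

Suppose that $h(p)\le2$ or $\delta(p)\le15$. The Torelli map is regular on the normalization of a chart at $[C]$. By Corollary \ref{c:codim} and Proposition \ref{p:purity}, $p$ is an axis point. It remains to show that $p$ is quasi-separating.

Let $X$ be obtained from $C$ by inserting a nodal tree of rational curves at $p$, and let $\phi\colon X\to C$ be the contraction. Then $\phi_*\OO_X=\OO_C$ and $R^1\phi_*\OO_X=0$. Take a sufficiently ample line bundle $M$ on $C$, and lift $\phi^*M$ to a line bundle $\mathcal L$ on a smoothing $\cX$ of $X$ over $\CC[[t]]$. We have $H^1(X,\phi^*M^k)=0$ for $k\ge1$. So $\Proj\bigoplus_kH^0(\cX,\mathcal L^k)$ is a smoothing of $C$ with the same generic fibre as $\cX$. Hence $\bar t(X)$ is the value of the Torelli map at $[C]$, for every such $X$.

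If $p$ is not quasi-separating, then it has distinct branches $a,b,c,d$ such that $a,b$ lie on a common component of the normalization, and so do $c,d$. Let $X_1$ be obtained by inserting a single line. Let $X_2$ be obtained by inserting two lines, one meeting the branches $a,c$ and the other meeting the remaining branches. Orient the edges of the dual graph of $X_1$ away from the inserted line. Then $a-b$ and $c-d$ are cycles, and each class in $\Sigma(X_1)$ vanishes on at least one of them. The extra node of $X_2$ has class $\pm(a^*+c^*)$, which vanishes on neither. So $\#\Sigma(X_2)=\#\Sigma(X_1)+1$. By Lemma \ref{l:van}(iii), $\bar t(X_1)\ne\bar t(X_2)$, a contradiction.
\end{proof}

\subsection{The domain in Smyth's compactifications}

We will use one consequence of $(\ast)$ repeatedly. Let $Z$ be a connected component of the selected subgraph of a stable graph. Contract all edges except those that join $Z$ to its complement. Then $Z$ becomes a single selected vertex without loops. Every other vertex is unselected, because it contains a neighbour of $Z$. We say that the resulting graph \emph{isolates} $Z$.

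\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:point}, the quasi-separating locus is the intersection of the regular locus with the open locus of seminormal curves, and it is normal. So the local extensions glue. Theorem \ref{thm:point}(i) shows that (ii) implies (i).

Suppose that (iii) fails. The condition depends only on the dual graph, so we may take the genus $3$ component to be non-hyperelliptic and its $14$ points to be general. Replace it by the corresponding Gale cone, and smooth any nodes away from it. The result lies in $\MZ$ and is not seminormal. By Theorem \ref{thm:point}(ii), the Torelli map extends to a normal open substack containing both this curve and the quasi-separating locus. So (i) implies (iii).

Finally, suppose that (ii) fails. Isolating the relevant component, we find a graph whose only selected vertex $v$ has genus $h\ge3$ and $m$ edges, with $h+m\ge17$. If $(h,m)=(3,14)$, then (iii) fails. Otherwise put $j=\min(h-2,14)$, and split $v$ into two vertices $v',v''$ joined by $j$ edges. Give $v'$ genus $3$ and $14-j$ of the old edges. Give $v''$ genus $h-2-j$, the other $m+j-14\ge1$ old edges, and all the markings of $v$. The vertex $v''$ could be unstable only if $(h,m)=(3,14)$, so the new graph is stable. Both $v'$ and $v''$ are selected, by $(\ast)$.

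Now contract all edges not incident to $v'$. The vertex $v''$ merges with an unselected vertex, so $v'$ is the only selected vertex of the resulting graph. It has genus $3$ and $14$ edges, and (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gn}]
Suppose that some $\cZ$ fails condition (iii) of Theorem \ref{thm:main}. Then $g\ge3$. Also $n\ge1$, since for $n=0$ no singularity of genus at least $2$ occurs \cite[Corollary 1.15]{Smy13}. Take a graph isolating a vertex $v$ of genus $3$ with $14$ edges. Let the other vertices $w_i$ have genus $a_i$, with $e_i$ edges and $n_i$ markings. Then
\[
\textstyle\sum e_i=14,\qquad g=3+\sum(a_i+e_i-1),\qquad n\ge\sum n_i .
\]

We claim that $a_i+n_i\ge1$ for all $i$. Split off from $v$ an unmarked rational vertex, joined by three edges to the rest of $v$, and contract all other edges. By $(\ast)$, the unmarked rational vertex is selected in the resulting two-vertex graph. By $(\ast)$ again, in any stable graph, an unmarked rational vertex with three edges, no loops and connected complement is selected. If $a_i=n_i=0$, replace $w_i$ by a trivalent tree. All vertices of the tree are of this kind, because all edges of $w_i$ lead to $v$. So $w_i$ is selected, a contradiction.

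The claim and the stability condition $2a_i+n_i+e_i\ge3$ give
\[
g+n\ge17+\textstyle\sum(a_i+n_i-1)\ge17,\qquad 3g+n\ge37+\sum(3a_i+n_i+e_i-3)\ge37 .
\]

Conversely, suppose that $n\ge1$, $g\ge3$, $g+n\ge17$ and $3g+n\ge37$. Put $g_0=\min(g,16)$, and attach rational vertices to an unmarked vertex $v$ of genus $3$ by $14$ edges in all, as follows.
\begin{itemize}
\item If $g_0\le10$, use $g_0-3$ vertices with two edges and one marking, and $20-2g_0$ vertices with one edge and two markings.
\item If $g_0>10$, use $17-g_0$ vertices, each with at least two edges and one marking.
\end{itemize}
This stable graph has genus $g_0$, and it has $37-3g_0$ or $17-g_0$ markings respectively. Put the remaining genus and markings on a vertex other than $v$. Then $\cZ^u$ selects exactly $v$, so it fails (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:everywhere}]
If the condition holds, then every curve in $\MZ$ is quasi-separating, and Theorem \ref{thm:main} applies.

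Conversely, suppose that the Torelli map extends everywhere. Assume that some component $Z$ has positive genus, and isolate it. Unless it is already an unmarked elliptic tail, split such a tail off from it and contract all other edges. By $(\ast)$, we get a graph in which exactly an elliptic tail is selected. Then $\MZ$ contains a cuspidal curve, contrary to Theorem \ref{thm:point}(i). So every $Z$ has genus zero. Contracting the components of $\cZ(C)$ then gives a curve in $\MZ$ with only axis points. By Theorem \ref{thm:point}(i) these are all quasi-separating, which is the stated condition.
\end{proof}

\begin{thebibliography}{CMGHL}

\bibitem[Ale02]{Ale02} V. Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. (2) 155 (2002), 611--708.

\bibitem[Ale04]{Ale04} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. 40 (2004), 1241--1265.

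\bibitem[AB12]{AB12} V. Alexeev and A. Brunyate, \emph{Extending the Torelli map to toroidal compactifications of Siegel space}, Invent. Math. 188 (2012); arXiv:1102.3425.

\bibitem[Ari11]{Ari11} D. Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. 18 (2011); arXiv:0705.0190.

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Boz26]{Boz26} S. Bozlee, \emph{Close connectedness of the moduli stack of reduced curves}, arXiv:2604.03930.

\bibitem[BGS23]{BGS23} S. Bozlee, C. Guevara and D. Smyth, \emph{A stratification of moduli of arbitrarily singular curves}, arXiv:2307.10013.

\bibitem[BG80]{BG80} R.-O. Buchweitz and G.-M. Greuel, \emph{The Milnor number and deformations of complex curve singularities}, Invent. Math. 58 (1980), 241--281.

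\bibitem[CV11]{CV11} L. Caporaso and F. Viviani, \emph{Torelli theorem for stable curves}, J. Eur. Math. Soc. 13 (2011); arXiv:0904.4039.

\bibitem[CMGHL]{CMGHL} S. Casalaina-Martin, S. Grushevsky, K. Hulek and R. Laza, \emph{Extending the Prym map to toroidal compactifications of the moduli space of abelian varieties}, J. Eur. Math. Soc. 19 (2017); arXiv:1403.1938.

\bibitem[FMN10]{FMN10} B. Fantechi, E. Mann and F. Nironi, \emph{Smooth toric Deligne--Mumford stacks}, J. Reine Angew. Math. 648 (2010), 201--244.

\bibitem[GKM06]{GKM06} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory 10 (2006), 130--146.

\bibitem[Gre82]{Gre82} G.-M. Greuel, \emph{On deformation of curves and a formula of Deligne}, in Lecture Notes in Math. 961, Springer, 1982.

\bibitem[HKS]{HKS} C. Han, J. L. Kass and M. Satriano, \emph{Extending the Torelli map to alternative compactifications of the moduli space of curves}, arXiv:2405.05199.

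\bibitem[Ish80]{Ish80} S. Ishii, \emph{Moduli of subrings of a local ring}, J. Algebra 67 (1980), 504--516.

\bibitem[Nam80]{Nam80} Y. Namikawa, \emph{Toroidal compactification of Siegel spaces}, Lecture Notes in Math. 812, Springer, 1980.

\bibitem[Pin74]{Pin74} H. Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque 20 (1974).

\bibitem[Smy13]{Smy13} D. I. Smyth, \emph{Towards a classification of modular compactifications of $\mathcal M_{g,n}$}, Invent. Math. 192 (2013); arXiv:0902.3690.

\bibitem[Ste89]{Ste89} J. Stevens, \emph{On the number of points determining a canonical curve}, Indag. Math. 51 (1989), 485--494.

\bibitem[Ste25]{Ste25} J. Stevens, \emph{Non-smoothable curve singularities}, arXiv:2504.00854.

\end{thebibliography}

\end{document}
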